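# A sharp perimeter bound for paths in convex Delaunay graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C$ be a planar convex body, let $p,q$ be two vertices of a Delaunay graph defined by homothets of $C$, and let $C_{pq}$ be a smallest homothet containing $p$ and $q$. If $C$ is centrally symmetric, we prove that the graph contains a path from $p$ to $q$ of length at most $\operatorname{per}(C_{pq})+|p-q|$. This inequality is sharp. For arbitrary $C$ we prove three times this bound. Hence the stretch factor is at most $\rho+1$ for symmetric shapes and $3\rho+3$ in general, where $\rho$ is the ratio of the perimeter of $C$ to its width. The best previous general bound is always at least $6\rho$. In particular, all $L_p$-Delaunay graphs are $5$-spanners.

## 1. Introduction

Let $C\subset\mathbb R^2$ be a convex body, that is, a compact convex set with nonempty interior. Let $S$ be a finite point set. A *homothet* is a set $z+sC$, and $s>0$ is its *size*. It is *empty* if its interior contains no point of $S$.

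The Delaunay graph $G_C(S)$ joins two points of $S$ when they lie on the boundary of an empty homothet. Its subgraph $G^\circ_C(S)$ requires in addition that the homothet contain no third point of $S$. Bose, Carmi, Collette and Smid [3] work with the dual $DG_C(S)$ of the Voronoi diagram. If $C$ is strictly convex, then $DG_C(S)=G_C^\circ(S)$ for every $S$. For arbitrary $C$, all three graphs coincide when $S$ is in *general position*: no four points lie on the boundary of a homothet, and no two lie on a line parallel to a segment of $\partial C$.

The *stretch factor* of a geometric graph is the largest ratio of graph distance to Euclidean distance. Write
$$\rho(C)=\operatorname{per}(C)/\operatorname{width}(C)\ \ge\ \pi$$
for the ratio of the Euclidean perimeter to the minimum width.

### Previous results

Chew [7] and Dobkin, Friedman and Supowit [8] proved the first stretch bounds for particular shapes. The best known bound for general $C$ is that of [3]:
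$$t_C=2\kappa_C\max\Big(\frac{3}{\sin(\alpha_C/2)},\ \kappa_C\Big)$$
for triangulations, and $\kappa_Ct_C$ otherwise. Bose, De Carufel and van Renssen [5] extended the same bound to constrained Delaunay graphs.

Here $\kappa_C$ is the largest arc-to-chord ratio over chords through an optimally chosen centre. The angle $\alpha_C$ is the largest one such that every chord is the base of an isosceles triangle in $C$ with that base angle. A chord perpendicular to the narrowest strip shows $\kappa_C\ge\rho/2$, and a diameter shows $\alpha_C\le\pi/3$. Therefore
$$t_C\ge\max(6\rho,\ \rho^2/2)>18.8 .$$

As in Bose, Cano and Silveira [2], one can transfer the bound from a linear image $C'$ of $C$, at the cost of the condition number $\chi$ of the map. This gives a bound of order $\rho$, but never one below $6\rho(C)$, because $\rho(C)\le\chi\,\rho(C')$.

Better bounds are known for a few shapes and their affine images. For the disc, the worst-case stretch factor lies between $1.5932$ [14] and $1.5949$ [10]; the latter improves Xia's $1.998$ [13]. Exact values are known for triangles [6, 7], squares [1], rectangles [12], parallelograms [4] and regular hexagons [11].

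### New results

**Theorem 1.** Measure edge lengths and perimeters in an arbitrary norm $|\cdot|$. Let $d$ be the shortest-path distance in $G_C(S)$. If $C$ is strictly convex, $d$ may also be the distance in $G_C^\circ(S)$. For distinct $p,q\in S$, let $C_{pq}$ be a smallest homothet containing $p$ and $q$.

* **(a)** If $C$ is centrally symmetric, then $d(p,q)\le \operatorname{per}(C_{pq})+|p-q|$.
* **(b)** For every $C$, $d(p,q)\le 3\big(\operatorname{per}(C_{pq})+|p-q|\big)$.

In every direction $C$ has a chord at least as long as its width. So in the Euclidean norm $\operatorname{per}(C_{pq})\le\rho\,|p-q|$, and we obtain the following.

**Corollary 2.** The stretch factor is at most $\rho+1\le 2\kappa_C+1$ if $C$ is centrally symmetric, and at most $3\rho+3\le6\kappa_C+3$ in general. The graph need not be a triangulation.

Since $3\rho+3<4\rho$, this is smaller than the bound of [3], and than all its affine transfers, for every $C$. The next result shows that little room remains.

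**Theorem 3.**

* **(a)** Suppose $d(p,q)\le c_1\operatorname{per}(C_{pq})+c_2|p-q|$ holds in the Euclidean norm for all rectangles $C$ and all $S$ in general position. Then $c_1\ge1$ and $2c_1+c_2\ge3$. Thus neither coefficient in Theorem 1(a) can be lowered. Moreover, for every rectangle the worst-case stretch factor is at least $\rho-2$.
* **(b)** For every strictly convex $C$, the worst-case stretch factor of $DG_C(S)$ is at least $\rho/2$.

So for every strictly convex symmetric shape, the worst-case stretch factor lies in $[\rho/2,\ \rho+1]$. Three further consequences of Theorem 1(a) are:

* Every $L_p$-Delaunay graph has stretch factor at most $5$. Indeed, an $L_p$ ball lies in a square whose side equals its width, so $\rho\le 4$.
* For a regular $n$-gon with $n$ even, the stretch factor is at most $n\tan(\pi/n)+1$. This is below $4.32$ for $n\ge8$.
* In every normed plane, the Delaunay graph of the unit ball is a $5$-spanner with respect to that norm. This uses Gołąb's theorem that a unit circle has length at most $8$ in its own norm.

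**Scope.** We do not improve the bounds for the special shapes listed above, and we do not claim that the factor $3$ in Theorem 1(b) is optimal. When $C$ has a flat side and $S$ is also degenerate, [3] selects a subgraph of $G_C(S)$ by lexicographic tie-breaking. In that one case our theorem applies to $G_C(S)$ and not to the selected subgraph.

**Method.** We start from the direct path of [8], as adapted in [3]. As in [8], we bypass its excursions to one side of the line $pq$. Comparing an upper with a lower route also appears in [1, 13]. The new step is a dichotomy for each excursion. Either a large empty homothet fits above the excursion, and then crossing the line is cheap, or none fits, and then there is a short path above it.

## 2. Preliminaries

Until Section 7, $C$ is strictly convex and $d$ is the distance in $G_C^\circ(S)$. We use two standard facts. In any norm, the perimeter of convex sets is monotone under inclusion and additive under Minkowski sums. If a homothet is enlarged about a boundary point, all its other points become interior points.

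The following lemma is also standard.

**Lemma 4.** The homothets with two given points $u,v$ on their boundary form a continuous one-parameter family. Along this family the cap on one side of the line $uv$ grows and the other cap shrinks. The growth is strict: points of a smaller cap that are off the line are interior to the larger cap.

Consequently, if $H\ne H'$ are homothets, their boundaries share at most two points, and $\partial H\setminus H'$ is connected.

*Proof.* Take $uv$ horizontal. The homothets correspond to the horizontal chords of $C$. Let $I$ be such a chord, let $I'$ be a higher one, and let $T$ be the positive homothety or translation taking $I'$ to $I$. A point $w\in C$ above $I'$ lies strictly between the two lines joining corresponding endpoints of the chords. Hence $T(w)$ lies strictly between $w$ and an interior point of $I$, so $T(w)\in\operatorname{int}C$. Lower caps are treated in the same way. ∎

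**Lemma 5.** Let $H$ be empty, and let $\Gamma$ be an arc of $\partial H$ with endpoints $u,v\in S$. If $\Gamma$ contains no other point of $S$, then $uv$ is an edge. In general, $d(u,v)$ is at most the length of $\Gamma$.

*Proof.* For the first claim, use Lemma 4 to enlarge slightly the cap bounded by $\Gamma$. The new homothet contains no point of $S$ other than $u$ and $v$. For the second claim, subdivide $\Gamma$ at the points of $S$. ∎

### Normalisation

The bounds in Theorem 1 are additive along a line, so we may assume that the open segment $pq$ contains no point of $S$. Replace $C$ by $C_{pq}$. Then $pq$ is a longest chord in its direction, so $C$ has parallel supporting lines at $p$ and $q$.

Choose affine coordinates, carrying the norm along, such that
$$p=(0,0),\qquad q=(1,0),\qquad C\subset\{0\le x\le1\}.$$
We identify a number $t$ with the point $(t,0)$ of the *axis*. Let $e=|p-q|$. Let $P^+$ and $P^-$ be the lengths of the upper and lower arcs of $\partial C$, and put $P=P^++P^-$. Note that $P^\pm\ge e$.

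Let the heights of points of $C$ range over $[-h^-,h^+]$, and write the section of $C$ at height $y$ as $[f(y),\,1-g(y)]$. The functions $f,g$ are convex, nonnegative, and vanish only at $0$. Put
$$f_s(y)=sf(y/s),\qquad g_s(y)=sg(y/s),\qquad \nu=f(h^+)=1-g(h^+).$$
By convexity, $f_s(y)$ and $g_s(y)$ are nonincreasing in $s$, and they increase as $y$ moves away from $0$. Also $f_s(y)\le\nu y/h^+$ for $0\le y\le sh^+$.

If $C$ is centrally symmetric, its centre is the midpoint of $pq$. In that case $P^+=P^-$, $h^+=h^-$ and $g(y)=f(-y)$.

A *level homothet* is a set $\langle \ell,r\rangle=(\ell,0)+(r-\ell)C$; we allow the single point $\langle\ell,\ell\rangle$. For $u$ on the upper arc of $H=\langle\ell,r\rangle$, define
$$\Pi^+(H,u)=P^+\ell+(\text{length of the upper arc of $H$ from $\ell$ to $u$}).$$
Define $\Pi^-$ in the same way, using $P^-$ and lower arcs. Every statement below has a mirror image obtained by reflecting in the axis.

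The next lemma is essentially [3, Lemma 5].

**Lemma 6.** Let $H=\langle\ell,r\rangle$ and $H'=\langle\ell',r'\rangle$, where either $r\le\ell'$ or $\ell<\ell'<r<r'$. Let $u\notin\operatorname{int}H'$ lie on the upper arc of $H$, and let $u'\notin\operatorname{int}H$ lie on the upper arc of $H'$. Then
$$|u-u'|\le\Pi^+(H',u')-\Pi^+(H,u).$$
This also holds when all lengths are measured in a seminorm.

*Proof.* If $r\le\ell'$, the right side is the length of the arc from $u$ to $r$, plus $P^+(\ell'-r)$, plus the length of the arc from $\ell'$ to $u'$. The claim follows from $P^+\ge e$.

Otherwise the upper arcs cross at one point $w$. The point $u$ is at or before $w$ on $H$, and $u'$ is at or after $w$ on $H'$. Since $\langle\ell',r\rangle\subset H\cap H'$, the upper boundary of $H\cap H'$ has length at least $P^+(r-\ell')$. This says exactly that $\Pi^+(H,w)\le\Pi^+(H',w)$. Now add the arcs from $u$ to $w$ and from $w$ to $u'$. Seminorms are limits of norms. ∎

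**Lemma 7.** Let $\Gamma$ be an initial or final piece of the upper arc of a level homothet of size $s$. Let $y^*$ be the greatest height on $\Gamma$. Then the length of $\Gamma$ plus the length of its chord is at most
$$(P^++e)\,y^*/h^+\ \le\ (P^++e)\,s .$$

*Proof.* We may assume that $\Gamma$ is an initial piece and $y^*>0$. Put $t=y^*/h^+\le s$. By monotonicity of perimeter, it suffices to place $\Gamma$ in the upper half of a level homothet of size $t$. This is immediate if $t=s$.

Otherwise $\Gamma$ rises to its endpoint $u$. Let $H^*$ be the level homothet of size $t$ whose top point is $u$. The function $f_s-f_t$ is nonincreasing on $[0,y^*]$, and the two left boundaries meet at height $y^*$. So $\Gamma$ lies weakly to the right of the left boundary of $H^*$. It also lies weakly to the left of the vertical segment from $u$ to the axis, and that segment is in $H^*$. ∎

## 3. Reduction to a single excursion

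For $0\le m\le1$, let $A(m)$ be the largest empty level homothet whose chord on the axis has midpoint $m$. It depends continuously on $m$, its chord lies in $[0,1]$, and its boundary meets $S$. We have $A(0)=\{p\}$ and $A(1)=\{q\}$.

Put $v_0=p$. Given $v_{i-1}\ne q$, let $m_i<1$ be the largest $m$ with $v_{i-1}\in A(m)$, and put $A_i=A(m_i)$. Choose $v_i\in S$ that lies in $A(m)$ for values $m>m_i$ arbitrarily close to $m_i$. Then $v_i\in\partial A_i$, and $v_i$ differs from all earlier points. So the process ends with $v_n=q$. If $n=1$, Lemma 5 proves the theorem, so assume $n>1$.

For $0<i<n$, the point $v_i$ is off the axis and lies on the boundaries of both $A_i$ and $A_{i+1}$. Their chords therefore overlap and are not nested. Hence both endpoints of the chord strictly increase with $i$, and $v_i$ is a crossing point of the two boundaries. Since both homothets are empty, we obtain the following, reading upper and lower arcs from left to right:

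> (∗) The point $v_i$ is the last point of $S$ on its arc of $A_i$, and the first point of $S$ on its arc of $A_{i+1}$.

Call $A_i$ a *switch* if $v_{i-1}$ and $v_i$ lie strictly on opposite sides of the axis. Let $H_1,\dots,H_{N-1}$ be the switches in order, and put $H_0=\{p\}$ and $H_N=\{q\}$. Write $H_j=\langle\ell_j,r_j\rangle$ and $s_j=r_j-\ell_j$.

If $H_j=A_i$ is a switch, let $a_j$ be the upper and $b_j$ the lower of $v_{i-1},v_i$. Put $a_0=b_0=p$ and $a_N=b_N=q$. Between $H_{j-1}$ and $H_j$ the sequence $(v_i)$ stays on one side of the axis. We call this part *run $j$*, and say that it is *upper* or *lower* accordingly.

Define the *progress* and the *upper excess* of run $j$ by
$$\Delta_j=(\ell_j-\ell_{j-1})+(r_j-r_{j-1}),$$
$$X_j^+=d(a_{j-1},a_j)-\big[\Pi^+(H_j,a_j)-\Pi^+(H_{j-1},a_{j-1})\big].$$
Define $X_j^-$ in the same way from the $b_j$ and $\Pi^-$. Telescoping gives
$$\sum_j\Delta_j=2,\qquad d(p,q)\le P^\pm+\sum_jX_j^\pm. \tag{1}$$

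Along a run, apply Lemma 5 within each $A_i$, and apply Lemma 6 with $u=u'=v_i$ between $A_i$ and $A_{i+1}$. By (∗) the points occur in the required order. This gives
$$X_j^+\le0\ \text{ for upper runs},\qquad X_j^-\le0\ \text{ for lower runs}. \tag{2}$$

For non-symmetric shapes we need one more quantity. With $t_+=\max(t,0)$, let
$$\omega_j=|x(a_j)-x(a_{j-1})|+\frac{\nu\,(y(a_{j-1})-y(a_j))_++(1-\nu)\,(y(a_j)-y(a_{j-1}))_+}{h^+}.$$
Apply Lemma 6 to consecutive $H_j$ with the seminorms $|x|$ and $|y|$. It shows that the sequence $(a_j)$ has horizontal variation at most $1$ and vertical variation at most $2h^+$. The sequence starts and ends on the axis, so its total rise and total fall are each at most $h^+$. Therefore
$$\sum_j\omega_j\le2. \tag{3}$$

**Proposition 8.** Let run $j$ be a lower run.

* **(a)** If $C$ is centrally symmetric, then $X_j^+\le(P^++e)\Delta_j$.
* **(b)** In general, $X_j^+\le(2P-P^++e)\Delta_j+(P^-+e)\omega_j$.

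*Proof of Theorem 1 for strictly convex $C$, assuming Proposition 8.* Let $D$ be the total progress of the lower runs. The upper runs then have total progress $2-D$.

In the symmetric case, (1), (2), the proposition and its mirror image give
$$d(p,q)\le P^++(P^++e)\min(D,2-D)\le P+e .$$

In general, put $Y^\pm=2P-P^\pm+e$. Using also (3) and its mirror image,
$$d(p,q)\le P^++Y^+D+2(P^-+e),$$
$$d(p,q)\le P^-+Y^-(2-D)+2(P^++e).$$
Average these with weights $\mu=Y^-/(Y^++Y^-)$ and $1-\mu$. Since $\mu Y^+=(1-\mu)Y^-$ and $P^\pm+Y^\pm=2P+e$, we get
$$d(p,q)\le 2P+3e+2\big(\mu P^-+(1-\mu)P^+\big).$$
Finally, $\mu\ge\frac12$ exactly when $P^+\ge P^-$. So $\mu P^-+(1-\mu)P^+\le P/2$, and $d(p,q)\le3P+3e$. ∎

### The cases of Proposition 8

Fix a lower run. Relabel the indices $j-1,j$ as $1,2$, and write $X,\Delta,\omega$ for $X_j^+,\Delta_j,\omega_j$. Put $\bar s=r_2-\ell_1$.

Let $\Gamma_1$ be the upper arc of $H_1$ from $\ell_1$ to $a_1$, and let $\Gamma_2$ be the upper arc of $H_2$ from $a_2$ to $r_2$. Write $|\Gamma_i|$ for the length of $\Gamma_i$, $y_i$ for its greatest height, and $c_i$ for its length plus the length of its chord. By definition,
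$$X=|\Gamma_1|+d(a_1,a_2)+|\Gamma_2|-P^+\bar s. \tag{4}$$

One route from $a_1$ to $a_2$ crosses the axis twice. If $H_1$ is a switch, then by (∗) and Lemma 5, $a_1$ is adjacent to the first point of $S$ on the lower arc of $H_1$. So $d(a_1,b_1)$ is at most $|a_1-\ell_1|$ plus the length of the lower arc from $\ell_1$ to $b_1$. This is trivially true if $H_1=\{p\}$. The analogous estimate holds at $H_2$. Combining both with (2) gives
$$d(a_1,a_2)\le|a_1-\ell_1|+P^-\bar s+|r_2-a_2|,$$
that is,
$$X\le c_1+c_2+(P^--P^+)\bar s. \tag{5}$$

If $r_1\le\ell_2$, then $s_1+s_2\le\bar s\le\Delta$. Lemma 7 and (5) give $X\le(P^-+e)\Delta$, which proves both parts of the proposition.

From now on assume $\ell_1<\ell_2<r_1<r_2$. Define the *core* $Q=\langle\ell_2,r_1\rangle$ and let $s=r_1-\ell_2$ be its size, so that $\bar s=s+\Delta$. The core lies in $\operatorname{int}H_1\cup\operatorname{int}H_2$, so it is disjoint from $S$.

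Let $\Omega$ be the lower arc of $C$, ordered clockwise from $q$ to $p$. For $o\in\Omega$ and $k\ge0$, put
$$F(o,k)=Q+k(C-o).$$
This is the homothet of size $s+k$ obtained by enlarging $Q$ about its boundary point corresponding to $o$. In particular,
$$F(q,\ell_2-\ell_1)=H_1,\qquad F(p,r_2-r_1)=H_2 .$$

Section 4 treats the case in which some $F(o,\Delta)$ is disjoint from $S$. Sections 5 and 6 treat the case in which every $F(o,\Delta)$ meets $S$.

## 4. A large empty homothet makes crossing cheap

Suppose that $F=F(o,\Delta)$ is disjoint from $S$. Write $F=\langle\ell_1,r_2\rangle+(\xi,\eta)$, where $\eta=-\Delta\,y(o)\in[0,h^-\Delta]$. For $0\le y\le h^+\bar s$, the section of $F$ at height $y$ is $[L(y),R(y)]$, where
$$L(y)=\ell_1+\xi+f_{\bar s}(y-\eta),\qquad R(y)=r_2+\xi-g_{\bar s}(y-\eta).$$
Since $Q\subset F$, we have $L(0)\le\ell_2$ and $R(0)\ge r_1$. The sections grow as $y$ goes from $0$ to $\eta$, so
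$$L(y)\le L(0)+f_{\bar s}((y-\eta)_+),\qquad R(y)\ge R(0)-g_{\bar s}((y-\eta)_+). \tag{6}$$

**Claim.** The arc $\Gamma_1$ lies strictly to the left of $F$, and $\Gamma_2$ lies strictly to the right of $F$.

*Proof.* By (6), $R(y)\ge r_1-g_{s_1}(y)$ for $0\le y\le h^+s_1$. So no point of the upper half of $H_1$ lies to the right of $F$.

If $\ell_1\in F$, then (6) also gives $L(y)\le\ell_1+f_{s_1}(y)$. The whole upper half of $H_1$, including $a_1$, would then lie in $F$, which is false. Hence $\ell_1$ and $a_1$ are outside $F$, while $r_1\in F$. Since $\partial H_1\setminus F$ is connected, it contains $\Gamma_1$. The argument for $\Gamma_2$ is the same. ∎

The claim gives
$$f_{s_1}(t)<\xi+f_{\bar s}(t-\eta)\qquad(0\le t\le y_1), \tag{7}$$
$$g_{s_2}(t)<-\xi+g_{\bar s}(t-\eta)\qquad(0\le t\le y_2). \tag{8}$$

**Symmetric $C$.** Suppose $y_1+y_2\ge\eta$, and choose $t_i\in[0,y_i]$ with $t_1+t_2=\eta$. Add (7) and (8) and use $g(y)=f(-y)$:
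$$f_{s_1}(t_1)+g_{s_2}(t_2)<f_{\bar s}(-t_2)+g_{\bar s}(-t_1)=g_{\bar s}(t_2)+f_{\bar s}(t_1).$$
This is impossible, because $s_1,s_2\le\bar s$. Hence $y_1+y_2<\eta\le h^+\Delta$. Lemma 7 and (5) now give $X\le(P^++e)\Delta$.

**General $C$.** Reversing left and right exchanges $\nu$ with $1-\nu$ and rises with falls, so it preserves $\omega$. We may therefore assume $\xi\ge0$. Then (8) cannot hold at $t=\eta$, so $y_2<\eta$. By the claim and (6),
$$\Gamma_2\subset[r_1,r_2]\times[0,\eta].$$

Join the lowest point of $C$ to its vertical projection on the axis, once via $p$ and once via $q$. This shows $2h^-|(0,1)|\le P^-+e$. Comparing $c_2$ with the perimeter of the box above,
$$c_2\le2e(r_2-r_1)+(P^-+e)\Delta .$$
Also $c_1\le(P^++e)s_1$, $2e\le P^++e$ and $s_1+(r_2-r_1)=\bar s$. So (5) gives
$$X\le(P^-+e)(\bar s+\Delta)=(P^-+e)(s+2\Delta). \tag{9}$$

By the claim, (6) and $y(a_2)<\eta$,
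$$x(a_2)\ge r_1,\qquad x(a_1)\le\ell_2+\frac{\nu}{h^+}\big(y(a_1)-y(a_2)\big)_+ .$$
Thus $s=r_1-\ell_2\le\omega$. Since $2(P^-+e)\le2P-P^++e$, inequality (9) proves Proposition 8(b) in this case.

## 5. A length bound for star-shaped curves

For $z\ne0$, let $\arg z\in[0,2\pi)$ be its direction, measured clockwise from the downward direction. A convex body $K$ is a *summand* of $M$ if $M=K+K'$ for some compact convex set $K'$.

**Lemma 9.** Let $M$ be a strictly convex body symmetric about $0$. Let $Z$ be a curve avoiding $0$ that runs from $(-t_1,0)$ to $(t_2,0)$, with $t_1,t_2>0$, along which $\arg$ is nondecreasing. Suppose that for each $z\in Z$ there is a strictly convex summand $K_z$ of $M$ such that
$$0,z\in K_z\quad\text{and}\quad Z\cap\operatorname{int}K_z=\emptyset .$$
Then $Z$ has length at most $\operatorname{per}(M)+e\,|t_1-t_2|$.

*Proof.* We write each point of $Z$ as a sum of two points of $\partial M$, and show that both move clockwise. Let $\lambda=\operatorname{per}(M)/2$. Parametrise $\partial M$ clockwise by arc length as $\gamma$, with $\gamma(0)$ on the negative axis. Then $\gamma(t+\lambda)=-\gamma(t)$.

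*Step 1: coordinates.* For $z\in2M\setminus\{0\}$, put $I(z)=\partial M\cap(M+z)$. By Lemma 4 applied to $M$, this is an arc or a point, and its non-endpoints lie in $\operatorname{int}(M+z)$. It contains the point of $\partial M$ in direction $z$. By strict convexity it contains no antipodal pair, so its length is less than $\lambda$. The map $c\mapsto z-c$ exchanges its endpoints, so they sum to $z$.

Every $z\in Z$ lies in $2M$, because $0$ and $z$ lie in a common translate of $M$. Write $I(z)=\gamma([\alpha(z),\beta(z)])$, choosing the interval that contains the parameter in $[0,\lambda]$ of the direction of $z$. Then
$$z=\gamma(\alpha(z))+\gamma(\beta(z)). \tag{10}$$

*Step 2: no strict nesting.* Suppose $z,z'\in Z$ and $I(z)$ lies in the relative interior of $I(z')$. Then $I(z)\subset\operatorname{int}(M+z')$.

The boundary of $M\cap(M+z)$ consists of $I(z)$ and the arc $z-I(z)$ of $\partial(M+z)$, which has the same endpoints. These endpoints are interior to the arc
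$$\partial(M+z)\cap(M+z')=z+I(z'-z).$$
Both $z-I(z)$ and this arc are shorter than $\lambda$, so the first lies in the relative interior of the second. It follows that
$$M\cap(M+z)\subset\operatorname{int}(M+z'). \tag{11}$$

Since $z'\notin\operatorname{int}K_z$, some nonzero linear function $\varphi$ satisfies $\varphi(z')\ge\max_{K_z}\varphi$. Write $M=K_z+K'$, and let $-c$ maximise $\varphi$ on $K'$. Then $K_z\subset M+c$ and $z'\notin\operatorname{int}(M+c)$.

On the other hand, $0,z\in M+c$ means $c\in M\cap(M+z)$. By (11) and the symmetry of $M$, we get $z'\in\operatorname{int}(M+c)$, a contradiction.

*Step 3: monotonicity.* On the domain $\alpha\le\beta<\alpha+\lambda$, the direction of $\gamma(\alpha)+\gamma(\beta)$ turns clockwise when either variable increases. This is because the sum then moves clockwise along a convex curve through $0$.

So if $z,z'\in Z$ and $\arg z<\arg z'$, we cannot have both $\alpha(z')\le\alpha(z)$ and $\beta(z')\le\beta(z)$. Together with Step 2, this forces $\alpha(z)\le\alpha(z')$ and $\beta(z)\le\beta(z')$. Two points of $Z$ with the same direction coincide, since the open segment from $0$ to $z$ lies in $\operatorname{int}K_z$.

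Thus $\alpha$ and $\beta$ are nondecreasing along $Z$. By (10), the length of $Z$ is at most the total increase of $\alpha+\beta$.

*Step 4: the endpoints.* Let $\gamma(u_i)$ and $\gamma(w_i)$, with $0\le u_i<w_i\le\lambda$, be the ends of the horizontal chord of horizontal extent $t_i$ in the upper half of $M$. The interval $[\alpha,\beta]$ is $[w_1-\lambda,\ u_1]$ at $(-t_1,0)$, and it is $[w_2,\ u_2+\lambda]$ at $(t_2,0)$. So the total increase is
$$2\lambda+(u_2-u_1)+(w_2-w_1).$$

Up to sign, the last two terms give the difference in length between the left and right arcs of $\partial M$ that join the two chords. Parametrised by height, these arcs differ by a horizontal vector that varies monotonically between $(t_1,0)$ and $(t_2,0)$. By the triangle inequality, their lengths differ by at most $e|t_1-t_2|$. ∎

## 6. Otherwise there is a short path above the core

Suppose that $F(o,\Delta)$ meets $S$ for every $o\in\Omega$. Let $k(o)\in(0,\Delta]$ be the least $k$ for which $F(o,k)$ meets $S$. For smaller $k$ this homothet misses $S$, and for larger $k$ its interior meets $S$. Both conditions are open, so $k(o)$ is continuous. Put
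$$K(o)=k(o)(C-o),\qquad F(o)=Q+K(o).$$
Each $F(o)$ is empty, and $F(q)=H_1$, $F(p)=H_2$.

The boundary point of $F(o)$ at *position* $\sigma\in\partial C$ is
$$v=(\ell_2,0)+s\sigma+z,\qquad\text{where } z=k(o)(\sigma-o)\in\partial K(o). \tag{12}$$
Let $Z(o)$ be the set of nonzero points of $\partial K(o)$ that are interior to no $K(o')$, $o'\in\Omega$. If $v\in S$ in (12), then $z\in Z(o)$. Indeed, $z=0$ would give $v\in Q$, and $z\in\operatorname{int}K(o')$ would give $v\in\operatorname{int}F(o')$.

**Angular order.** Let $\operatorname{rad}_o$ be the radial function of $K(o)$ about $0$. It is positive on an open interval $J(o)\subset(0,2\pi)$ of directions. By strict convexity, both ends of $J(o)$ strictly increase with $o$, and $\operatorname{rad}_o$ tends to $0$ at both ends.

Let $o<o'$. On $J(o)\cap J(o')$, the ratio $\operatorname{rad}_{o'}/\operatorname{rad}_o$ is continuous. It is also injective: if it took a value $c$ twice, the distinct homothets $cK(o)$ and $K(o')$ would share three boundary points, one of them $0$. The ratio tends to $0$ at the start of this interval, so it is strictly increasing. It equals $0$ on $J(o)\setminus J(o')$ and $\infty$ on $J(o')\setminus J(o)$. This has two consequences.

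* **(Z1)** If $o<o'$, $z\in Z(o)$ and $z'\in Z(o')$, then $\arg z\le\arg z'$.
* **(Z2)** A nonzero point of $\partial K(o)$ that precedes a point of $Z(o)$ in angular order is interior to no $K(o')$ with $o'>o$. One that follows a point of $Z(o)$ is interior to no $K(o')$ with $o'<o$. Hence $Z(o)$ is an arc of $\partial K(o)\setminus\{0\}$. It is an initial arc for $o=q$ and a final arc for $o=p$.

**The path.** Two given points of $S$ lie together on $\partial F(o)$ for at most two values of $o$. To see this, suppose there were three, and take the middle homothet in the family of Lemma 4. Its boundary touches $Q$ at a point off the line through the two given points. That point belongs to both other homothets, so it is interior to the middle one, a contradiction.

Hence there are $q=o_0<o_1<\dots<o_m=p$ such that, for $o$ strictly between $o_{i-1}$ and $o_i$, the set $F(o)\cap S$ is a single point $w_i$. By continuity, $w_i$ does not depend on $o$ in this range. Put $w_0=a_1$ and $w_{m+1}=a_2$. Then $w_i$ and $w_{i+1}$ both lie on $\partial F(o_i)$. By (Z1) and continuity, their vectors $z$ in (12) are in nondecreasing angular order.

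We now move the pair $(o,\sigma)$ continuously from $(q,p)$ to $(p,q)$, using two kinds of phases.

* In a *travelling phase*, $o$ is fixed and $v$ moves clockwise along $\partial F(o)$. At $o=o_i$ it moves from $w_i$ to $w_{i+1}$, staying put if they coincide. In addition, it traverses $\Gamma_1$ at the very beginning and $\Gamma_2$ at the very end.
* In a *pivoting phase*, $v=w_i$ is fixed while $o$ moves from $o_{i-1}$ to $o_i$.

By (Z1) and (Z2), the vector $z$ stays in $Z(o)$ and $\arg z$ is nondecreasing. So $z$ traces a curve $Z$ from $(-(\ell_2-\ell_1),0)$ to $(r_2-r_1,0)$ in the closed upper half-plane. In particular $y(\sigma)\ge y(o)$ and $\sigma\ne o$ throughout, so $\sigma$ is never the lowest point of $C$.

**Its length.** Cut $\partial C$ at its lowest point, and let $\theta$ be the clockwise arc-length coordinate of $\sigma$. The net change of $\theta$ over the whole motion is $P^+$. To each phase assign the quantity
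$$s\cdot(\text{net change of }\theta)+(\text{length traced by }z).$$
In a travelling phase this equals the length traced by $v$. In a pivoting phase it is nonnegative, because $s\sigma+z$ is constant. Summing over all phases and using Lemma 5,
$$|\Gamma_1|+d(a_1,a_2)+|\Gamma_2|\le sP^++\operatorname{length}(Z).$$
By (4), this gives
$$X\le\operatorname{length}(Z)-P^+\Delta. \tag{13}$$

If $C$ is symmetric, let $M$ be the translate of $\Delta C$ centred at $0$; its perimeter is $P\Delta$. In general, let $M=\Delta(C-C)$, which is strictly convex and has perimeter $2P\Delta$. In both cases every $K(o)$ is a summand of $M$, because $k(o)\le\Delta$. Lemma 9 therefore gives
$$\operatorname{length}(Z)\le\operatorname{per}(M)+e\Delta .$$

Substituting in (13) yields $X\le(P^++e)\Delta$ for symmetric $C$, and $X\le(2P-P^++e)\Delta$ in general. This completes the proof of Proposition 8, and hence of Theorem 1 for strictly convex $C$. ∎

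## 7. Shapes with flat sides

Let $C$ be an arbitrary convex body, and let $b$ be the bound claimed for $d(p,q)$. Choose strictly convex bodies $C_n\to C$, symmetric if $C$ is. The corresponding bounds $b_n$ tend to $b$. Let $U$ be a closed ball about $p$ that contains $S$ and has radius greater than $b+1$.

There are a number $s^*$ and a finite set $S'$ outside $U$ with the following property: every homothet of any $C_n$ that meets $U$ and has size at least $s^*$ has a point of $S'$ in its interior. Indeed, such a homothet contains one of size exactly $s^*$ that meets $U$. The latter lies in a fixed bounded region and contains a disc of radius proportional to $s^*$. So for large $s^*$ we may take for $S'$ the integer points of that region outside $U$.

For large $n$, the graph $G^\circ_{C_n}(S\cup S')$ has a simple path from $p$ to $q$ of length at most $b_n<b+1$. This path stays in $U$, so all its vertices belong to $S$. Its edges are witnessed by empty homothets of size less than $s^*$.

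Pass to a subsequence along which the path is fixed and these homothets converge. The limits are empty homothets of $C$ with the endpoints of the edges on their boundaries. So the path lies in $G_C(S)$, and its length is at most $b$. This proves Theorem 1. ∎

## 8. Proof of Theorem 3

**(a)** We use the two-column configuration of [1, 12]. First let $C$ be the unit square. Fix $0<\tau<1$ and a small $\varepsilon>0$. Place points on the segments
$$\{(\varepsilon t,t):0\le t\le2\}\qquad\text{and}\qquad\{(1+\varepsilon t,t):-1\le t\le\tau\}.$$
Include the four endpoints, and choose the other points generically so that consecutive heights in each column differ by at most $\varepsilon$. Let $p=(0,0)$ and $q=(1+\varepsilon\tau,\tau)$.

Let $uv$ be an edge with $u$ in the left column and $v$ in the right column. We claim that $y(u)-y(v)\ge1-5\varepsilon$. This is clear if $u$ is the top point of its column or $v$ is the bottom point of its column.

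Otherwise, consider an empty square through $u$ and $v$. Its top side has height at most $y(u)+\varepsilon$, since the next point above $u$ is not interior to it. Likewise its bottom side has height at least $y(v)-\varepsilon$. Its side length is at least $1-3\varepsilon$, and the claim follows.

Every path from $p$ to $q$ uses such an edge from left to right. Its total vertical movement is therefore at least $2+\tau-10\varepsilon$.

Now stretch the plane vertically by a factor $A\ge1$, so that $C$ becomes a $1\times A$ rectangle with $\rho=2A+2$. Then $d(p,q)\ge A(2+\tau-10\varepsilon)$. As $\varepsilon\to0$,
$$\operatorname{per}(C_{pq})\to2A+2,\qquad |p-q|\to\sqrt{1+A^2\tau^2}.$$
Letting $A\to\infty$ gives $2c_1+\tau c_2\ge2+\tau$ for all $0<\tau<1$. Hence $c_1\ge1$ and $2c_1+c_2\ge3$. Fixing $A$ and letting $\tau\to0$ instead gives stretch factors approaching at least $2A=\rho-2$.

**(b)** This is Chew's example for the circle [7], combined with the halving pairs used in [9]. Move $p$ along $\partial C$, and let $q$ be the point half a perimeter away. By the time $p$ reaches the initial position of $q$, the vector $q-p$ has reversed. At some moment it is therefore perpendicular to the narrowest strip containing $C$, and then $|p-q|\le\operatorname{width}(C)$.

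Take $S\subset\partial C$ containing this pair. By Lemma 4, a homothet through two non-consecutive points of $S$ contains one of the two arcs between them, and hence a third point of $S$. So $DG_C(S)$ is the boundary cycle. As $S$ becomes dense, $d(p,q)\to\operatorname{per}(C)/2$, which gives the lower bound $\rho/2$. ∎

It remains open whether the inequality of Theorem 1(a) holds without central symmetry.
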